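\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\Ei}{Ei}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Stokes jumps and differential transcendence for the sequence of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p_n$ be the $n$-th prime. We prove that neither $\sum p_nq^n$ nor $\sum q^{p_n}$ satisfies an algebraic differential equation. For the first series this extends a theorem of Flajolet, Gerhold and Salvy from linear equations to arbitrary ones. The only arithmetic input is the prime number theorem with its classical error term. We reach the same conclusion for the set of sums of two squares, and for the multiplicative functions $z^{\Omega(n)}$ with $|z|\le 1$ and $z\neq 0,\pm1$.
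\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

This article has two aims. The first is to show that the generating series of the primes satisfy no algebraic differential equation. The second is to prove the same for some multiplicative functions whose Dirichlet series have branch points. In both cases the obstruction is visible in the asymptotic expansion of the series at $q=1$.

A series $f\in\C[[q]]$ is \emph{differentially algebraic} if $P(q,f,f',\dots,f^{(r)})=0$ for some non-zero complex polynomial $P$, and \emph{differentially transcendental} otherwise. The subject goes back to H\"older's theorem on the Gamma function \cite{Hol} and to Ostrowski's work on Dirichlet series \cite{Ost}. See \cite{Rub} for a survey, and \cite{Pak} for the role of this notion in the classification of integer sequences. Proofs of differential transcendence usually start from a functional equation, as in Klazar \cite{Kla} and Adamczewski--Dreyfus--Hardouin \cite{ADH}, or from very large gaps, as in Lipshitz--Rubel \cite{LR}. Neither is available for the primes. A natural boundary is no obstruction either, since Jacobi showed that $\sum q^{n^2}$ satisfies an equation of order three \cite{Jac}.

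Much more is known about \emph{linear} equations with polynomial coefficients. The series $\sum q^{p_n}$ satisfies none, because the unit circle is its natural boundary. Flajolet, Gerhold and Salvy \cite{FGS} proved that $\sum p_nq^n$ satisfies none, by showing that the term $n\log\log n$ in the expansion of $p_n$ produces a singularity at $q=1$ which such an equation does not allow. Multiplicative coefficients were treated by B\'ezivin \cite{Bez} and Bell--Bruin--Coons \cite{BBC}. Non-linear equations do allow iterated logarithms, and to our knowledge the non-linear question was open for all the series below.

\begin{theorem}[Theorems \ref{thm-set} and \ref{thm-sequence}]\label{thmA}
The series $\sum_{n\ge1}q^{p_n}$ and $\sum_{n\ge1}p_nq^n$ are differentially transcendental. The same holds if $p_n$ is the $n$-th prime in a fixed reduced residue class.
\end{theorem}

After multiplying by rational functions, this also covers the generating series of $\pi(n)$ and of the gaps $p_{n+1}-p_n$. Let $\Omega(n)$ be the number of prime factors of $n$, counted with multiplicity.

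\begin{theorem}[Corollary \ref{cor-mult}]\label{thmB}
Let $\mathcal B$ be the set of positive integers which are sums of two squares. Then $\sum_{n\in\mathcal B}q^n$ is differentially transcendental. So is $\sum_{n\ge1}z^{\Omega(n)}q^n$ for every $z\in\C$ with $|z|\le1$ and $z\ne0,\pm1$.
\end{theorem}

By contrast, if each $n\in\mathcal B$ is weighted by its number of representations, the series is differentially algebraic by Jacobi's theorem.

We sketch the proof of Theorem \ref{thmA}. Put $q=e^{-x}$ and $x=e^{-T}$. After normalization, each of the two series has a divergent asymptotic expansion as $T\to\infty$, and an equation for the series gives one for the expansion. We construct two explicit functions $G_+$ and $G_-$ which have this expansion and satisfy exactly the same equations as it does. They differ by a Stokes jump. For the two series it is, respectively,
\[
G_-=G_+-2\pi i\,xe^{-x}\qquad\text{and}\qquad G_--xA(x)=e^{-2\pi ix}\bigl(G_+-xA(x)\bigr),
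\]
where $A(x)=\int_0^1e^{-x\li(u)}du$. By iterating the jump we show that infinitely many powers of $x$ solve the linearized equation, which is impossible in finite order. These powers are far smaller than the error term in the prime number theorem. This does not matter, because the jump is computed on $G_\pm$.

The underlying principle is due to \'Ecalle \cite{Eca}: the alien derivatives of a formal solution, which are the components of the logarithm of the Stokes automorphism, solve the linearized equation. See also \cite{Cos} and \cite{MS}. We prove the special cases that we need directly. Most of our work goes into constructing $G_\pm$ for the sequence $p_n$. For Theorem \ref{thmB} we use a truncated form of the principle, in which the branch points of the Dirichlet series on $(0,1/2]$ provide too many solutions.

The method has two limitations. It needs a divergent expansion in $T$, so it says nothing about the Liouville function, which is the case $z=-1$. It also says nothing about the exponential series $\sum p_nq^n/n!$. There the role of $G_\pm$ would be played by the inverse function of $\li$, which is differentially algebraic.

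Section \ref{sec-setup} collects the analytic preliminaries. In Section \ref{sec-jump} we prove the jump criterion and apply it to $\sum q^{p_n}$. In Section \ref{sec-sequence} we treat $\sum p_nq^n$, and in Section \ref{sec-branch} we prove Theorem \ref{thmB}.

\section{Set up}\label{sec-setup}

Throughout, $q=e^{-x}$, $x=e^{-T}$ and $\partial=d/dT$, so that $\partial x=-x$. Unless stated otherwise, a function of $T$ is a germ at $+\infty$ of a smooth complex-valued function. Let $\mathcal R=\C[y_0,y_1,\dots]$, with derivation $\partial y_j=y_{j+1}$. For $P\in\mathcal R$ we write
\[
P(G)=P(G,\partial G,\partial^2G,\dots),\qquad P_j=\frac{\partial P}{\partial y_j}.
\]
The logarithmic integral $\li(u)$ is the principal value of $\int_0^u du/\log u$.

\subsection{Equations up to flat functions}

\begin{defn}
Let $G,H$ be functions of $T$.
\begin{enumerate}
\item $G$ is \emph{flat} if $G=O(T^{-B})$ for every $B$. We write $G\approx H$ if $\partial^j(G-H)$ is flat for every $j\geq 0$.
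\item $G$ is \emph{moderate} if each $\partial^jG$ is bounded by a power of $T$.
\item $G$ is \emph{rigid} if it is moderate, and $P(G)=0$ for every $P\in\mathcal R$ such that $P(G)$ is flat.
\end{enumerate}
\end{defn}

If $G$ is moderate and $G\approx H$, then $P(G)\approx P(H)$ for all $P\in\mathcal R$.

\begin{lemma}\label{lem-top}
Let $f$ be a differentially algebraic series converging for $|q|<1$. Suppose that $G=x^\kappa f(e^{-x})$ is moderate for some $\kappa\in\Z$. Then $P(G)$ is flat for some non-zero $P\in\mathcal R$.
\end{lemma}

\begin{proof}
Let $\theta=q\,d/dq=x^{-1}\partial$. The field $\C(q,f,\theta f,\dots)$ has finite transcendence degree over $\C$, so $Q(f,\theta f,\dots,\theta^rf)=0$ for a non-zero polynomial $Q$ with constant coefficients. We have
\[
\theta^jf=x^{-\kappa-j}D_jG,\qquad D_j=(\partial+\kappa)(\partial+\kappa+1)\cdots(\partial+\kappa+j-1).
\]
Give the variable corresponding to $\theta^jf$ the weight $\kappa+j$, and let $Q^{\rm top}$ be the part of $Q$ of highest weight $d$. Multiplying the equation by $x^d$ gives $Q^{\rm top}(D_0G,\dots,D_rG)=O(xT^B)$ for some $B$. We take $P=Q^{\rm top}(D_0y_0,\dots,D_ry_0)$. It is non-zero because the change of variables is unitriangular.
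\end{proof}

\begin{lemma}\label{lem-abel}
Let $\kappa\ge1$ and $B\in\R$. Let $h$ be locally integrable on $[0,\infty)$, with $h(u)=O(u^{\kappa-1}(\log u)^B)$ as $u\to\infty$. Then $x^\kappa\int_0^\infty h(u)e^{-xu}du$ and all its derivatives are $O(T^B)$.
\end{lemma}

\begin{proof}
We have $\partial^j(x^\kappa e^{-xu})=O(x^\kappa e^{-xu/2})$. The ranges $u\le x^{-1/2}$ and $u\ge x^{-2}$ contribute $O(x^{1/4})$. In the remaining range $T/2\le\log u\le2T$.
\end{proof}

\subsection{Laplace integrals}

Fix $\psi\in(-\pi/2,\pi/2)$ and $0<\ell\le\infty$. We call a function on $(0,\ell)$ \emph{admissible} if it has the form $r^{b-1}g(r)$ with $\re b>0$, where $g$ is real-analytic on $[0,\ell]$. For $\ell=\infty$ we ask that $g$ be real-analytic on $[0,\infty)$ and grow at most exponentially. For admissible $h$ set
\[
\mathcal Lh(T)=\int_0^\ell h(r)\exp(-e^{i\psi}rT)\,dr .
\]
The derivatives of $\mathcal Lh$ have the same form. By Watson's lemma, $\mathcal Lh$ has an asymptotic expansion in the powers $T^{-b-n}$, $n\ge0$, with first term $g(0)\Gamma(b)(e^{i\psi}T)^{-b}$. Expansions in complex powers of $T$ are unique, because a non-zero finite sum $\sum c_\gamma T^{i\gamma}$ with $\gamma\in\R$ does not tend to zero.

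\begin{lemma}\label{lem-laplace}
Let $H$ be a complex polynomial in $\mathcal Lh_1,\dots,\mathcal Lh_m$, with the $h_i$ admissible. Suppose that $H$ is flat. Then $H=O(e^{-\ell T\cos\psi})$ if $\ell<\infty$, and $H=0$ if $\ell=\infty$.
\end{lemma}

\begin{proof}
The polynomial has no constant term, since $\mathcal Lh_i\to0$. Hence
\[
H=\int_0^\infty k(r)\exp(-e^{i\psi}rT)\,dr,
\]
where $k$ is a linear combination of convolutions of the $h_i$, extended by zero. For $r<\ell$, the convolution of $r^{b_1-1}g_1$ and $r^{b_2-1}g_2$ is
\[
r^{b_1+b_2-1}\int_0^1s^{b_1-1}(1-s)^{b_2-1}g_1(rs)g_2(r-rs)\,ds,
\]
and the integral is real-analytic on $[0,\ell)$. So $k$ is real-analytic on $(0,\ell)$. Near $0$ it is a convergent series $\sum c_br^{b-1}$, with $b$ in finitely many sets $b_i+\Z_{\ge0}$ and $\re b>0$. Watson's lemma gives $H\sim\sum c_b\Gamma(b)(e^{i\psi}T)^{-b}$, so every $c_b$ is zero. Therefore $k$ vanishes on $(0,\ell)$, which gives both statements.
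\end{proof}

\subsection{Gevrey expansions}

Let $\Sigma=\{w:|w|>R,\ \psi_1<\arg w<\psi_2\}$. Let $\mathcal G(\Sigma)$ be the set of holomorphic functions $g$ on $\Sigma$ for which there is a Laurent series $\sum_{k\ge k_0}c_kw^{-k}$ such that, on every closed subsector and for some $C$ depending on it,
\[
\Bigl|g(w)-\sum_{k<N}c_kw^{-k}\Bigr|\le C^NN!\,|w|^{-N}\qquad\text{for all }N\ge1.
\]

\begin{prop}[{\cite[Ch.~4]{Bal}}]\label{prop-gevrey}
The set $\mathcal G(\Sigma)$ is a ring, it is stable under $d/dw$, and it contains the rational functions without poles in $\Sigma$. If $\psi_2-\psi_1>\pi$, then an element of $\mathcal G(\Sigma)$ whose Laurent series vanishes is zero (Watson's uniqueness theorem).
\end{prop}

\section{The jump criterion and the set of primes}\label{sec-jump}

We first show that a suitable affine jump between two rigid functions rules out every equation. Then we apply this to $\sum q^{p_n}$, where the two functions are Laplace integrals of the Gamma function.

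\subsection{The criterion}

\begin{prop}\label{prop-jump}
Let $\alpha\in\C$, and let $\beta(x)=\sum_{m\ge1}\beta_mx^m$ be a convergent series which is not a polynomial. Suppose that $G_+$ and $G_-$ are rigid and
\begin{equation}\label{eq-jump}
G_-=e^{\alpha x}G_++\beta(x)\int_0^1e^{\sigma\alpha x}d\sigma .
\end{equation}
Then there is no non-zero $P\in\mathcal R$ such that $P(G_+)$ is flat.
\end{prop}

\begin{proof}
Let $J=\{P\in\mathcal R:P(G_+)=0\}$. Since $G_+$ is rigid, we have to show that $J=0$. Extend $\partial$ to $\mathcal R[[x]]$ by $\partial x=-x$. For $\tau\in\C$ let $S_\tau$ be the continuous $\C[[x]]$-algebra endomorphism of $\mathcal R[[x]]$ given by
\[
S_\tau(y_j)=\partial^j\Bigl(e^{\tau\alpha x}y_0+\beta(x)\int_0^\tau e^{\sigma\alpha x}d\sigma\Bigr).
\]
It commutes with $\partial$. Evaluating on $y_0$ shows that $S_\tau S_{\tau'}=S_{\tau+\tau'}$.

We claim that $S_1(J)\subseteq J[[x]]$. Let $P\in J$ and write $S_1P=\sum_{m\ge0}x^mP^{(m)}$. By \eqref{eq-jump} we have $G_-\approx G_+$, so $P(G_-)$ is flat, hence zero. Now $S_1P$ is a polynomial in the $y_j$ whose coefficients are convergent series in $x$. So there is a $B$ such that for every $M$
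\[
0=P(G_-)=\sum_{m\le M}x^mP^{(m)}(G_+)+O(x^{M+1}T^B).
\]
If $P^{(m)}\in J$ for all $m<M$, this shows that $P^{(M)}(G_+)$ is flat, so $P^{(M)}\in J$. The claim follows by induction.

Consequently $S_1$ preserves $J[[x]]$, and $S_nP\in J[[x]]$ for all $P\in J$ and all integers $n\ge0$. The coefficient of $x^m$ in $S_\tau P$ lies in $\mathcal R[\tau]$. As it takes values in the vector space $J$ at infinitely many $\tau$, it lies in $J[\tau]$. The terms linear in $\tau$ give
\[
\sum_jP_j\cdot\partial^j\bigl(\alpha xy_0+\beta(x)\bigr)\in J[[x]].
\]
For $m\ge2$ the coefficient of $x^m$ here is $\beta_m\sum_j(-m)^jP_j$. Infinitely many $\beta_m$ are non-zero, so every $P_j$ lies in $J$ by Vandermonde's determinant. Thus $J$ is stable under all partial derivatives. It contains no non-zero constant, so $J=0$.
\end{proof}

\subsection{The set of primes}

\begin{theorem}\label{thm-set}
Let $a_n$ and $c\ne0$ be complex numbers such that
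\[
\sum_{n\le u}a_n=c\li(u)+O\bigl(u(\log u)^{-B}\bigr)\qquad\text{for every }B.
\]
Then $f=\sum_{n\geq1} a_nq^n$ is differentially transcendental.
\end{theorem}

By the prime number theorem, the hypothesis holds for the indicator function of the primes, or of the primes in a reduced residue class \cite[Part II]{Ten}.

\begin{proof}
We may assume $c=1$. Let
\[
h(u)=\int_0^{1/2}u^{-t}dt=\frac{1-u^{-1/2}}{\log u},
\]
so that $\int_0^uh=\li(u)+O(\sqrt u)$ for $u\ge2$. Partial summation and Lemma \ref{lem-abel} give
\[
G:=xf(e^{-x})=x^2\int_0^\infty\Bigl(\sum_{n\le u}a_n\Bigr)e^{-xu}du\approx x\int_0^\infty h(u)e^{-xu}du=\int_0^{1/2}\Gamma(1-t)e^{-tT}dt.
\]
The function $\Gamma(1-t)=\pi/(\Gamma(t)\sin\pi t)$ decays faster than any exponential in $|\arg t|\le\pi/4$, away from the integers. Define
\[
G_\pm=\int_0^{\infty e^{\pm i\pi/4}}\Gamma(1-t)e^{-tT}dt .
\]
By Cauchy's theorem $G_\pm$ differs from the integral over $[0,1/2]$ by an integral in $\re t\ge1/2$, so $G_\pm\approx G$. Both functions are rigid by Lemma \ref{lem-laplace}. The residue of $\Gamma(1-t)$ at $t=m$ is $(-1)^m/(m-1)!$, hence
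\[
G_--G_+=2\pi i\sum_{m\ge1}\frac{(-x)^m}{(m-1)!}=-2\pi i\,xe^{-x}.
\]
Proposition \ref{prop-jump} with $\alpha=0$ shows that $P(G)$ is not flat for any $P\ne0$. We conclude by Lemma \ref{lem-top}.
\end{proof}

\section{The sequence of primes}\label{sec-sequence}

Let $\li^{-1}:\R\to(1,\infty)$ be the inverse of $\li$ on $(1,\infty)$. It approximates $p_n$ to every logarithmic order; see \cite{AT} for a study of its expansion. We therefore consider
\[
G_0=x^2\int_0^\infty\li^{-1}(u)e^{-xu}du,
\]
which is moderate by Lemma \ref{lem-abel}. We construct functions $G_\pm\approx G_0$, compute their jump, and prove that they are rigid.

\subsection{Construction of $G_\pm$}

For real $v\ne0$ let $\Ei(v)=\li(e^v)$. It is negative for $v<0$, and it equals $\log|v|+O(1)$ near $0$. Set
\[
A(x)=\int_{-\infty}^0e^{v-x\Ei(v)}dv,\qquad I(x)=\int_0^\infty e^{v-x\Ei(v)}dv .
\]
Then $A$ is holomorphic for $|x|<1$, and all its Taylor coefficients are positive. The integral $I$ converges for $0<x<1$.

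\begin{defn}
For $T>0$ let $G_\pm=xA(x)+xe^{\pm i\pi x}I(x)$.
\end{defn}

\begin{lemma}\label{lem-models}
We have $G_\pm\approx G_0$, and \eqref{eq-jump} holds with $\alpha=-2\pi i$ and $\beta(x)=2\pi i\,x^2A(x)$.
\end{lemma}

\begin{proof}
Let $\mu=\li^{-1}(0)$. Integrating by parts and substituting $u=\Ei(v)$ gives
\[
G_0=\mu x+x\int_{\log\mu}^\infty e^{v-x\Ei(v)}dv .
\]
So $G_0-xI(x)$ is a convergent series in $x$ without constant term. In particular $xI(x)$ is moderate, and $G_\pm\approx xI(x)\approx G_0$. Finally
\[
G_-=e^{-2\pi ix}G_++(1-e^{-2\pi ix})xA(x),
\]
which is \eqref{eq-jump} for the stated $\alpha$ and $\beta$.
\end{proof}

Next we continue $G_+$ to complex $T$. Let $U=\C\setminus(-i)[0,\infty)$. Let $\Ei_+$ be the primitive of $e^v/v$ on $U$ which tends to $0$ as $v\to-\infty$. Thus $\Ei_+=\Ei$ on the negative real axis, and $\Ei_+=\Ei-i\pi$ on the positive one. Put
\[
E(v)=ve^{-v}\Ei_+(v),\qquad E_N(v)=\sum_{k=0}^{N-1}k!\,v^{-k}.
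\]
For $0<\psi\le\pi$ and $|\arg v-\psi|<\pi/2$ one has Euler's integral
\[
E(v)=v\int_0^{\infty e^{-i\psi}}\frac{e^{-vt}}{1-t}\,dt .
\]
This is immediate for $v<0$ and $\psi=\pi$, and the general case follows by rotating the ray. Take $\psi=\max(\arg v,\pi/32)$ and expand $1/(1-t)$ to order $N$. On the sector $\Sigma'=\{-7\pi/16<\arg v<7\pi/8\}$ we obtain
\begin{equation}\label{eq-euler}
|E(v)-E_N(v)|\le C^NN!\,|v|^{-N}\qquad(N\ge1).
\end{equation}
Here and in the rest of this section, $C$ denotes absolute constants.

For $T\in\C$ and $x=e^{-T}$ consider
\begin{equation}\label{eq-contour}
x\int_\gamma e^{v-x\Ei_+(v)}dv,
\end{equation}
where the path $\gamma\subset U$ starts along the line $\im v=1$ at $\re v=-\infty$, and goes to $\re v=+\infty$ inside the strip $|\im v-\im T|\le1$. In this strip $x\Ei_+(v)\sim e^{v-T}/v$, so the integrand decays doubly exponentially. Hence \eqref{eq-contour} does not depend on $\gamma$ and is entire in $T$. For real $T>0$ we can move $\gamma$ onto the real axis, because the integrand is $O(|v|^{-x})$ near $0$. This shows that \eqref{eq-contour} is the continuation of $G_+$.

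\subsection{The Gevrey expansion}

To avoid powers of $\log T$ we use the variable $w$ defined by
\[
T=w-\log w,\qquad\text{that is,}\qquad x=we^{-w}.
\]
Let $\Sigma=\{|w|>R,\ -3\pi/8<\arg w<3\pi/4\}$ with $R$ large. Its opening is $9\pi/8$. Put $\varepsilon=1/100$ and $K(y)=e^{y-e^y}$.

For $w\in\Sigma$ and real $y\ge-\varepsilon|w|$ we consider the equation
\begin{equation}\label{eq-fixed}
v=w+y+\log v-\log w-\log E(v),
\end{equation}
with principal logarithms. Let $v_0=w+y$. Then $|v_0|\ge|w|/2$, and the disc $|v-v_0|\le|v_0|/10$ lies in $\Sigma'$. On this disc the right-hand side of \eqref{eq-fixed} is $v_0+O(\log|v_0|)$. Its derivative is $O(1/|v_0|)$, by \eqref{eq-euler} and the identity $E'=1+(1/v-1)E$. So for $R$ large it is a contraction of the disc. We denote the fixed point by
\[
v(w,y)=w+y+\eta(w,y).
\]
It is smooth in $y$, and \eqref{eq-fixed} gives $|\eta(w,y)|\le C(1+|y|)$.

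\begin{lemma}\label{lem-descent}
For $w\in\Sigma$,
\[
G_+=\int_{-\varepsilon|w|}^\infty v(w,y)K(y)\,dy+O(e^{-\varepsilon|w|/2}).
\]
\end{lemma}

\begin{proof}
Exponentiating \eqref{eq-fixed} gives $x\Ei_+(v)=e^y$, and differentiating this gives $xe^vdv=ve^ydy$. As $y\to\infty$ we have $\re v\to\infty$ and $\im v\to\im w-\arg w=\im T$. So the curve $y\mapsto v(w,y)$ can be used as the final part of $\gamma$ in \eqref{eq-contour}, and it contributes the stated integral.

This curve starts at $v_1=w-\varepsilon|w|+O(1)$. We reach $v_1$ by following $\im v=1$ up to $\re v=\re v_1$, and then moving vertically. Either $\re v_1>1$ or $\im v_1>1$, so this path lies in $U\cap\{|v|\ge1\}$. Along it, both $\int|e^v|\,|dv|$ and $|\Ei_+(v)|$ are at most $C|w|e^{\re v_1}$. Since $|x|=|w|e^{-\re w}$, the function $x\Ei_+(v)$ is bounded there, and the path contributes $O(|w|^2e^{-\varepsilon|w|})$.
\end{proof}

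\begin{lemma}\label{lem-eta}
There are polynomials $\pi_k(y)$, $k\geq1$, with $|\pi_k(y)|\le(C(k+|y|))^k$ for all real $y$, such that
\[
\Bigl|\eta(w,y)-\sum_{1\le k<N}\pi_k(y)w^{-k}\Bigr|\le\bigl(C(N+|y|)\bigr)^{N+1}|w|^{-N}
\]
for all $N\ge1$, $w\in\Sigma$ and $y\ge-\varepsilon|w|$.
\end{lemma}

\begin{proof}
Let $\rho=C_1(N+|y|)$, with $C_1$ a large absolute constant. For every complex $w$ with $|w|\ge\rho$, define
\[
\Phi_N(\xi)=\log\Bigl(1+\frac{y+\xi}{w}\Bigr)-\log E_N(w+y+\xi).
\]
For $|\xi|\le2$ we have $|y+\xi|\le2|w|/C_1$ and $|E_N(w+y+\xi)-1|\le\sum_{k\ge1}(2/C_1)^k$. So we may assume that $|\Phi_N|\le1/4$ on $|\xi|\le2$, and then $|\Phi_N'|\le1/4$ on $|\xi|\le1$. Hence $\Phi_N$ has a unique fixed point $\eta_N$ in the unit disc. It is holomorphic in $|w|>\rho$ and vanishes at $w=\infty$.

Changing $E_N$ to $E_{N'}$ with $N'>N$ changes the equation by $O(w^{-N})$. So for $k<N$ the coefficient of $w^{-k}$ in $\eta_N$ does not depend on $N$. Solving the equation recursively shows that it is a polynomial $\pi_k(y)$. Cauchy's estimate gives $|\pi_k(y)|\le\rho^k$, and the choice $N=k+1$ yields the first bound.

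Now let $w\in\Sigma$ and $y\geq-\varepsilon|w|$. Suppose first that $|w|\ge2\rho$. Cauchy's estimate gives
\[
\Bigl|\eta_N-\sum_{k<N}\pi_k(y)w^{-k}\Bigr|\le2(\rho/|w|)^N .
\]
In this range $|v(w,y)/w-1|\le1/5$, so \eqref{eq-fixed} shows that $|\eta|\le1$. By \eqref{eq-euler} it also shows that $|\eta-\Phi_N(\eta)|\le C^NN!\,|w|^{-N}$. Since $\Phi_N$ is a contraction, $|\eta-\eta_N|\le\frac43C^NN!\,|w|^{-N}$, and the second bound follows.

If instead $|w|<2\rho$, then the left-hand side of the second bound is at most
\[
C(1+|y|)+\sum_{k<N}(\rho/|w|)^k\le C(N+|y|)(2\rho/|w|)^N.\qedhere
\]
\end{proof}

\begin{prop}\label{prop-rigid}
As a function of $w$, $G_+$ belongs to $\mathcal G(\Sigma)$. The functions $G_+$ and $G_-$ are rigid.
\end{prop}

\begin{proof}
We have $K(y)\le Ce^{-|y|}$, $\int_\R K=1$, and
\[
\int_\R(N+|y|)^{N+1}e^{-|y|/2}dy\le C^NN! .
\]
Set $c_0=\int_\R yK(y)\,dy$ and $c_k=\int_\R\pi_k(y)K(y)\,dy$. We insert Lemma \ref{lem-eta} in Lemma \ref{lem-descent}, and extend the integrals of $(w+y)K$ and $\pi_kK$ to $\R$. This gives
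\[
\Bigl|G_+-w-\sum_{0\le k<N}c_kw^{-k}\Bigr|\le C^NN!\,|w|^{-N}+e^{-\varepsilon|w|/2}\sum_{0\le k<N}C^{k+1}k!\,|w|^{-k}.
\]
In the $k$-th term we use
\[
e^{-\varepsilon|w|/2}\le(N-k)!\,(\varepsilon|w|/2)^{k-N}\qquad\text{and}\qquad k!\,(N-k)!\le N!.
\]
The right-hand side is then at most $C^NN!\,|w|^{-N}$ for a larger $C$. Hence $G_+\in\mathcal G(\Sigma)$.

Since $\partial=\frac{w}{w-1}\frac{d}{dw}$, Proposition \ref{prop-gevrey} shows that $P(G_+)\in\mathcal G(\Sigma)$ for every $P\in\mathcal R$. On the positive real axis $w\sim T$. So if $P(G_+)$ is flat, its Laurent series vanishes, and $P(G_+)=0$ because $\Sigma$ has opening greater than $\pi$. Thus $G_+$ is rigid. For real $T$ the function $G_-$ is the complex conjugate of $G_+$, so it is rigid too.
\end{proof}

\subsection{Differential transcendence}

\begin{theorem}\label{thm-sequence}
Let $c>0$, and let $b_n$ be complex numbers such that
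\[
b_n=\li^{-1}(cn)+O\bigl(n(\log n)^{-B}\bigr)\qquad\text{for every }B.
\]
Then $f=\sum_{n\geq1} b_nq^n$ is differentially transcendental. In particular this holds if $b_n$ is the $n$-th prime, or the $n$-th prime in a reduced residue class.
\end{theorem}

\begin{proof}
Put $b_0=0$. The derivative of $\li^{-1}$ is $\log\li^{-1}$, so $b_{\lfloor u\rfloor}-\li^{-1}(cu)=O(u(\log u)^{-B})$ for every $B$. By Lemma \ref{lem-abel},
\[
\frac{1-e^{-x}}{x}\cdot x^2f(e^{-x})=x^2\int_0^\infty b_{\lfloor u\rfloor}e^{-xu}du\approx x^2\int_0^\infty\li^{-1}(cu)e^{-xu}du=c\,G_0(T+\log c).
\]
Together with Lemma \ref{lem-models}, this shows that $x^2f(e^{-x})$ is moderate and that $x^2f(e^{-x})\approx c\,G_+(T+\log c)$.

Suppose that $f$ is differentially algebraic. By Lemma \ref{lem-top}, after translating $T$ and rescaling the variables $y_j$, there is a non-zero $P\in\mathcal R$ such that $P(G_+)$ is flat. On the other hand $A$ is not a polynomial. So Lemma \ref{lem-models} and Proposition \ref{prop-rigid} verify the hypotheses of Proposition \ref{prop-jump}, and we have a contradiction.

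Finally, let $b_n$ be the $n$-th prime in a reduced class modulo $m\geq1$. The prime number theorem gives $\li(b_n)=\varphi(m)n+O(n(\log n)^{-B})$ for every $B$. By the mean value theorem, the hypothesis holds with $c=\varphi(m)$.
\end{proof}

\section{Dirichlet series with branch points}\label{sec-branch}

For the series of Theorem \ref{thmB} we work with Laplace integrals over finite segments, because the branch points accumulate. Every jump that occurs is $O(x^{1/2})$, so the non-linear terms are $O(x)$. We can therefore linearize the equation without iterating the jump.

\subsection{The truncated criterion}

\begin{theorem}\label{thm-branch}
Let $(a_n)$ be a bounded sequence and $D(s)=\sum_{n\geq1} a_nn^{-s}$. Let $1=s_0>s_1>s_2>\dots>0$, with $s_1\le1/2$. Let $z_0,z_1,\dots$ be complex numbers with $\re z_k<1$, such that $z_0\notin\Z$ and infinitely many $z_k$ are not integers. Assume the following.
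\begin{enumerate}
\item For every $M\geq0$, the function $D(s)\prod_{k=0}^M(s-s_k)^{z_k}$ continues from $(1,\infty)$ to a holomorphic function without zeros near $(s_{M+1},\infty)$.
\item For some $c>0$, $D$ continues holomorphically to the region $\re s>1-c/\log(2+|\im s|)$ slit along $s\le1$, with polynomial growth as $|\im s|\to\infty$.
\end{enumerate}
Then $f=\sum_{n\geq1} a_nq^n$ is differentially transcendental.
\end{theorem}

\begin{proof}
Let $Z(s)=(s-1)^{z_0}D(s)$ and
\[
h(t)=\frac{\sin\pi z_0}{\pi}\,t^{-z_0}\,\Gamma(1-t)Z(1-t).
\]
By Mellin inversion,
\[
G:=xf(e^{-x})=\frac1{2\pi i}\int_{\re s=2}\Gamma(s)D(s)e^{(s-1)T}ds .
\]
We move the contour into the region of (2), as in the Selberg--Delange method \cite[Ch.~II.5]{Ten}. The part away from the slit is $\approx0$, by the exponential decay of $\Gamma$. The two sides of the slit give $G\approx\int_0^\delta h(t)e^{-tT}dt$ for small $\delta>0$.

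Suppose that $f$ is differentially algebraic. By Lemma \ref{lem-top} we can choose a non-zero $P\in\C[y_0,\dots,y_d]$, for some $d$, of least total degree such that $P(G)$ is flat. Then some $P_j(G)$ is not flat. Choose $M$ such that at least $d+1$ of $z_1,\dots,z_M$ are not integers. Put $\omega_k=1-s_k$, and fix $\omega_M<R<\omega_{M+1}$. By (1),
\[
h(t)=t^{-z_0}\prod_{k=1}^M(\omega_k-t)^{-z_k}\,g(t),
\]
with $g$ holomorphic and nowhere zero near $[0,R]$. Take $\psi>0$ so small that this neighbourhood contains the triangle with vertices $0$ and $R\pm iR\tan\psi$. Let $G_\pm$ be the integral of $h(t)e^{-tT}dt$ along the side from $0$ to $R\pm iR\tan\psi$. Then $G_\pm\approx G$, so Lemma \ref{lem-laplace} gives
\begin{equation}\label{eq-small}
P(G_\pm)=O(e^{-RT}).
\end{equation}

We now compute the jump. Cut the triangle along the segments which leave $\omega_1,\dots,\omega_M$ in the direction $e^{i\psi}$ and end on the vertical side. The $k$-th cut has length $\ell_k=(R-\omega_k)/\cos\psi$. On the cut triangle $h$ is single-valued, with integrable singularities. By Cauchy's theorem
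\begin{equation}\label{eq-cuts}
G_--G_+=\sum_{k=1}^Me^{-\omega_kT}H_k+O(e^{-RT}),\qquad H_k=\int_0^{\ell_k}r^{-z_k}g_k(r)\exp(-e^{i\psi}rT)\,dr,
\end{equation}
and this formula can be differentiated any number of times. Here $r^{-z_k}g_k(r)$ is $e^{i\psi}$ times the jump of $h$ across the $k$-th cut. So $g_k$ is real-analytic on $[0,\ell_k]$, and $g_k(0)\ne0$ if $z_k\notin\Z$.

Since $\omega_1\ge1/2$, all derivatives of $G_--G_+$ are $O(e^{-T/2})$. As $R<1$, Taylor's formula for $P$ together with \eqref{eq-small} and \eqref{eq-cuts} yields
\begin{equation}\label{eq-linear}
\sum_{k=1}^Me^{-\omega_kT}W_k=O(e^{-RT}),\qquad W_k=\sum_{j=0}^dP_j(G_+)\,(\partial-\omega_k)^jH_k .
\end{equation}
The $W_k$ are bounded, so \eqref{eq-linear} shows that $W_1$ is flat. Shortening the integral for $G_+$ to length $\ell_1$ changes $W_1$ by $O(e^{-(R-\omega_1)T})$. So Lemma \ref{lem-laplace} gives $W_1=O(e^{-(R-\omega_1)T})$, and we may delete the term $k=1$ from \eqref{eq-linear}. Repeating the argument, we find that every $W_k$ is flat.

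Finally we compare leading terms. Each $P_j(G_+)$ has an asymptotic expansion $\sum_bc_{j,b}T^{-b}$, with $b$ in the additive monoid generated by $1$ and $1-z_0$. These expansions are not all zero. Order $\C$ lexicographically by real and imaginary part, and let $b$ be the least exponent for which some $c_{j,b}\ne0$. Then $\chi(X)=\sum_jc_{j,b}X^j$ is a non-zero polynomial of degree at most $d$. The coefficient of $T^{-b+z_k-1}$ in the expansion of $W_k$ is
\[
g_k(0)\,\Gamma(1-z_k)\,e^{i\psi(z_k-1)}\,\chi(-\omega_k).
\]
Hence $\chi(-\omega_k)=0$ whenever $1\leq k\le M$ and $z_k\notin\Z$. This gives $d+1$ distinct roots of $\chi$, a contradiction.
\end{proof}

\subsection{Multiplicative functions}

\begin{cor}\label{cor-mult}
The series $\sum_{n\in\mathcal B}q^n$ is differentially transcendental. So is $\sum_{n\geq1} z^{\Omega(n)}q^n$ for $|z|\le1$ and $z\ne0,\pm1$.
\end{cor}

\begin{proof}
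Let $L(s)$ be the Dirichlet $L$-function of the non-trivial character modulo $4$. Both $(s-1)\zeta(s)$ and $L(s)$ are positive for $s>0$. In each case below, condition (1) of Theorem \ref{thm-branch} follows from this fact and the displayed factorization. Condition (2) follows from its case $M=0$, together with the classical zero-free regions and bounds for $\log\zeta$ and $\log L$ \cite[Part II]{Ten}.

For $\mathcal B$, let $F(s)=\prod_{p\equiv3\,(4)}(1-p^{-s})^{-1}$. Comparing Euler products gives
\[
D(s)^2=\frac{\zeta(s)L(s)}{1-2^{-s}}\,F(2s),\qquad F(s)^2=\frac{(1-2^{-s})\zeta(s)}{L(s)}\,F(2s).
\]
Therefore
\[
D(s)=\Bigl(\frac{\zeta(s)L(s)}{1-2^{-s}}\Bigr)^{1/2}\prod_{k=1}^M\Bigl(\frac{(1-2^{-2^ks})\zeta(2^ks)}{L(2^ks)}\Bigr)^{2^{-k-1}}F(2^{M+1}s)^{2^{-M-1}}.
\]
The last factor is holomorphic and non-zero for $\re s>2^{-M-1}$. So the theorem applies with $s_k=2^{-k}$ and $z_k=2^{-k-1}$.

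For $z^{\Omega(n)}$, let $\nu_m=\frac1m\sum_{e\mid m}\mu(m/e)z^e$, where $\mu$ is the M\"obius function. Then $1-zX=\prod_{m\ge1}(1-X^m)^{\nu_m}$, and hence
\[
D(s)=\prod_p(1-zp^{-s})^{-1}=F_M(s)\prod_{m=1}^{M+1}\zeta(ms)^{\nu_m}.
\]
Since $|z|\leq1$, the Euler product $F_M$ converges absolutely and has no zeros for $\re s>1/(M+2)$. We take $s_k=1/(k+1)$ and $z_k=\nu_{k+1}$.

It remains to check the conditions on the $z_k$. First, $z_0=z$ is not an integer and has real part less than $1$. Next, $|\nu_2|=|z^2-z|/2<1$ because $z\ne-1$. For $m\ge3$ we have $|\nu_m|<1$, because $m$ has fewer than $m$ divisors. So it is enough to find infinitely many non-zero $\nu_m$. For $m$ prime, $\nu_m=(z^m-z)/m$. This is never zero if $z$ is not a root of unity. If $z$ has finite order, then the order is at least $3$, and we take the primes $m$ congruent to $-1$ modulo that order.
\end{proof}

\end{document}
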